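\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\cy}{\operatorname{cy}}
\newcommand{\load}{\operatorname{load}}
\begin{document}
\begin{frontmatter}
\title{Dualizing Polyhedral Graphs of Large Pathwidth without Doubling it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Given a $3$-connected plane graph with $n$ vertices and pathwidth $p$, we show that its dual has pathwidth at most $1.82\,p+O(\log n)$. The same bound holds for polyhedral embeddings in any surface, with an additional term linear in the genus. The best coefficient in the literature is $3$, and Coudert, Huc and Sereni \cite{CHS} asked whether $2$ suffices for planar graphs. Our result answers their question positively for all $3$-connected planar graphs whose pathwidth is at least a constant times $\log n$. It is derived from a similar bound on the pathwidth of an arbitrary $3$-connected graph in terms of the pathwidth of its cycle matroid.
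\end{abstract}
\begin{keyword}
Pathwidth\sep Dual graph\sep Polyhedral embedding\sep Cycle matroid
\end{keyword}
\end{frontmatter}

\section{Introduction}
An embedding of a simple graph $G$ in a closed surface is polyhedral if every face is a disc bounded by a cycle, and any two of these cycles are disjoint or meet in one vertex or one edge. In the sphere, the polyhedral embeddings are the $3$-connected plane graphs. We write $G^*$ for the dual of $G$ and $\pw(G)$ for the pathwidth of $G$. How much a width parameter can grow under duality is a long studied question. For treewidth and branchwidth, the growth is bounded by an additive term that depends only on the genus \cite{Mazoit,KLPSZ}.

Pathwidth behaves differently. Bodlaender and Fomin \cite{BF} showed that $\pw(G)\le 2\pw(G^*)+2$ for $2$-connected outerplanar graphs. Coudert, Huc and Sereni \cite{CHS} proved that the factor $2$ is needed there, and asked whether $\pw(G^*)\le 2\pw(G)+O(1)$ holds for all $2$-connected plane graphs. For polyhedral embeddings in a fixed orientable surface, Fomin and Thilikos \cite{FT} obtained the coefficient $6$. Amini, Huc and P\'erennes \cite{AHP} reduced it to $3$ for $3$-connected plane graphs, and to $2$ for Hamiltonian ones. Recently, Yokoi \cite{Yokoi} extended the coefficient $3$ to all surfaces. In \cite{AHP,Yokoi} the coefficient comes from the maximum degree of a spanning tree of $G$, so that method cannot go below $2$.

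In this paper, we go below $2$, at the price of a logarithmic additive term.

\begin{theorem}\label{thm:dual}
There is an absolute constant $C$ such that every polyhedral embedding $G$ with $n$ vertices, in a surface of Euler genus $g$, satisfies
\[
\pw(G^*)\le 1.82\,(\pw(G)+g)+C\log n .
\]
\end{theorem}

Hence $\pw(G^*)\le 2\pw(G)$ whenever $\pw(G)$ exceeds a suitable constant times $g+\log n$. In this range, Theorem \ref{thm:dual} improves all the above bounds for polyhedral embeddings, including the bound for Hamiltonian ones. (The pathwidth of a planar graph can be of order $\sqrt n$.) It does not answer the question of \cite{CHS} in full. Graphs that are only $2$-connected are not covered, and for smaller pathwidth the earlier bounds can be better.

The surface plays a very small part in the proof. As was done for branchwidth \cite{HM,MT,KLPSZ}, we pass through the cycle matroid $M(J)$ of a graph $J$. Our main work is to prove the following.

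\begin{theorem}\label{thm:matroid}
There is an absolute constant $C$ such that every simple $3$-connected graph $J$ with $m$ edges satisfies $\pw(J)\le 1.82\,\pw(M(J))+C\log m$.
\end{theorem}

\section{Background}\label{background}
Graphs may have parallel edges, but no loops. Logarithms are to the base $2$. A \textit{path decomposition} of a graph is a sequence of vertex sets, called bags, such that every edge lies in some bag and the bags containing any given vertex form a non-empty interval. The \textit{pathwidth} is the least $k$ for which there is such a sequence with bags of size at most $k+1$. It does not increase under taking minors. The \textit{connectivity function} of a matroid $M$ with ground set $E$ and rank function $r$ is $r(F)+r(E\setminus F)-r(E)$. It is the same for $M$ and its dual. The pathwidth $\pw(M)$ is the least $k$ such that $E$ has an ordering in which every initial segment has connectivity at most $k$ \cite{Kashyap}.

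Let $J$ be a graph and $S\subseteq V(J)$. We write $\delta(S)$ for the set of edges with exactly one end in $S$, $d(S)$ for $|\delta(S)|$, and $c(S)$ for the number of components of $J[S]$. These components are also called the components of $S$. Let $\gamma(J)$ be the dimension of the binary cycle space of $J$, and put
\[
\lambda_J(S)=\gamma(J)-\gamma(J[S])-\gamma(J-S).
\]
This is the dimension of the projection of the cycle space onto the coordinates in $\delta(S)$, because the kernel of the projection is the cycle space of $J-\delta(S)$. For a subgraph $J'$, we shorten $\lambda_{J'}(S\cap V(J'))$ to $\lambda_{J'}(S)$.

The \textit{cutwidth} $\cw(J)$ is the least $k$ such that $V(J)$ has an ordering in which every initial segment $S$ has $d(S)\le k$. It is well known that $\pw(J)\le\cw(J)$. On replacing $d$ by $\lambda_J$ in this definition, we get a parameter that we call the \textbf{cycle-width} $\cy(J)$.

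\begin{lemma}\label{basic}
Let $J$ be a graph, $\lambda=\lambda_J$, and $S,T,Q\subseteq V(J)$.
\begin{enumerate}
\item[(i)] $\lambda$ is symmetric and submodular, and $|\lambda(S)-\lambda(T)|\le d(S\triangle T)$. If $T$ is a component of $V(J)\setminus S$, then $\lambda(S\cup T)\le\lambda(S)$.
\item[(ii)] If $J_1,\ldots,J_k$ are vertex-disjoint subgraphs of $J$, then $\sum_i\lambda_{J_i}(S)\le\lambda(S)$. Also, $\lambda(S)\le\lambda_{J[Q]}(S)+\lambda_{J-Q}(S)+d(Q)$.
\item[(iii)] If $J$ is connected, then $\lambda(S)=d(S)-c(S)-c(V(J)\setminus S)+1$.
\item[(iv)] If $J$ is $3$-edge-connected, then $d(S)\le3\lambda(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cycle spaces of $J[S]$ and $J[T]$ lie in that of $J[S\cup T]$ and intersect in that of $J[S\cap T]$. So $\gamma(J[S])$ is supermodular in $S$, and $\lambda$ is submodular. The rest of (i) follows from the description by projections, since $\delta(S)\triangle\delta(T)=\delta(S\triangle T)$, and $\delta(S\cup T)\subseteq\delta(S)$ when $T$ is a component of the complement. For (ii), note that $\lambda$ is additive over disjoint unions of graphs, and that deleting an edge lowers it by $0$ or $1$. Part (iii) follows from $\gamma(J)=|E(J)|-|V(J)|+c(V(J))$. In (iv) we may assume that $S$ and its complement are non-empty. Each of them then has at most $d(S)/3$ components, and (iii) applies.
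\qed
\end{proof}

The next lemma allows a vertex to enter and leave a layout several times. It is the cutwidth form of the monotonicity theorem of Bienstock and Seymour \cite{BS}, and its short proof is recalled in the Appendix.

\begin{lemma}\label{monotone}
Let $\emptyset=X_0,X_1,\ldots,X_\ell=V(J)$ be sets with $|X_i\setminus X_{i-1}|\le1$ and $d(X_i)\le k$ for all $i\ge1$. Then $\cw(J)\le k$.
\end{lemma}

We fix the absolute constants
\[
s=10^4,\qquad \varepsilon=1/s,\qquad \theta=s^2,\qquad D=6(\theta+s),\qquad q=18s^2(\theta+1)D .
\]

\section{An overview of our method}
In Section \ref{reduction}, both theorems are reduced to the case $W=V(H)$ of the following statement.

\begin{lemma}\label{main}
There is an absolute constant $C$ with the following property. If $H$ is a $3$-edge-connected cubic graph and $W\subseteq V(H)$ is a non-empty set with $d(W)\le D$, then
\[
\cw(H[W])\le 1.82\,\cy(H[W])+C\log|W| .
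\]
\end{lemma}

By Lemma \ref{basic}(iii), a cut exceeds its value of $\lambda$ by roughly the number of components on its two sides. Components with many outgoing edges are too few to matter, so the loss is caused by components with few outgoing edges. We cannot move such a component freely in the ordering. It may hide a subgraph of large width, which has to be laid out at a place where $\lambda$ is low.

We prove Lemma \ref{main} by induction on $|W|$, the case $|W|=1$ being trivial. In Sections \ref{stage1}--\ref{stage3}, we assume that $|W|\ge2$ and write $w=\cy(H[W])$. The induction step has three stages.

(1) We cut $W$ into \textit{cells} of size at most $|W|/2$, and order them so that a cell of large cycle-width sits where $\lambda$ is low. A union of many cells will have many outgoing edges, with few exceptions.

(2) We mark each small component of an initial segment with probability $3/11$. The cells of a marked component are postponed until $\lambda$ is as low as it was at their original places. Small components of final segments are brought forward in the same way. We show that the expected size of each resulting cut is at most about $\frac{20}{11}\lambda$.

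(3) We lay out the cells by induction, and choose the marks so that no cut exceeds its expectation by much. The errors telescope to $O(\log|W|)$.

\section{Stage 1: Cut $W$ into cells}\label{stage1}
In this section, $d$ and $\lambda$ refer to $H$. We first divide $W$ into parts, in the spirit of the unbreakable decompositions of Cygan et al.\ \cite{CLPPS}. We then divide each part into a bounded number of blocks, using the idea behind the typical sequences of Bodlaender and Kloks \cite{BK}.

Consider the partitions of $W$ into connected sets $Q$ with $d(Q)\le s$ and $|Q|\le|W|/2$. The partition into singletons is one of them. Choose one that minimizes $\sum_Q d(Q)$, and call its members \textit{parts}.

\begin{lemma}\label{parts}
A set $S\subseteq W$ with $d(S)\le s$ and $|S|\le|W|/2$ meets at most $3s$ parts.
\end{lemma}
\begin{proof}
A part that meets $S$ without lying in $S$ contains an edge of $\delta(S)$. There are at most $s$ such parts.

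Start with $S'=S$. As long as some part $Q$ has $d(S'\setminus Q)<d(S')$, replace $S'$ by $S'\setminus Q$. This happens at most $s$ times. At the end, the standard inequality $d(Q\setminus S')+d(S'\setminus Q)\le d(Q)+d(S')$ gives $d(Q\setminus S')\le d(Q)$ for every part $Q$. So the components of $S'$ and of the sets $Q\setminus S'$ form another admissible partition. By minimality, $\sum_{Q\subseteq S'}d(Q)\le d(S')\le s$, and at most $s$ parts lie in $S'$. Therefore, at most $2s$ parts lie in $S$.
\qed
\end{proof}

Fix an ordering of $W$ that attains the cycle-width $w$. For a part $Q$ and a set $S\subseteq W$, let $h_Q(S)=\lambda_{H[Q]}(S)$. Define
\[
\Lambda(S)=\lambda(S)+s\cdot|\{Q: h_Q(S)>\theta\}| .
\]
By Lemma \ref{basic}(ii), for $Y\subseteq W\setminus Q$ and $P\subseteq Q$ we have
\begin{equation}\label{split}
0\le\lambda(Y\cup P)-\lambda_{H-Q}(Y)-h_Q(P)\le s .
\end{equation}

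Consider a part $Q$. Let $Q_i$ consist of its first $i$ vertices, for $0\le i\le|Q|$, and let $h(i)=h_Q(Q_i)$. A \textit{border vertex} of $Q$ is a vertex of $Q$ with a neighbor outside $Q$. There are at most $s$ of them. The \textit{pattern} of $i$ records which border vertices lie in $Q_i$, and which pairs of them lie in a common component of $Q_i$ or of $Q\setminus Q_i$. A \textit{phase} is a maximal interval of indices with the same pattern.

The pattern changes only when a border vertex enters $Q_i$, when classes of border vertices merge in $Q_i$, or when a class splits in $Q\setminus Q_i$. Hence there are at most $3s$ phases. By Lemma \ref{basic}(iii), for each fixed $Y\subseteq W\setminus Q$, the difference $\lambda(Y\cup Q_i)-h(i)$ is constant on each phase.

\begin{definition}[Stops and blocks]
An index $i$ is a stop if $h(i)\le\theta$ and either all earlier values of $h$ in its phase exceed $h(i)$, or all later ones do. If $a<b$ are consecutive stops, then $Q_b\setminus Q_a$ is a block.
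\end{definition}

The indices $0$ and $|Q|$ are stops, so the blocks partition $Q$. There are at most $6s(\theta+1)$ stops. For a stop $a$, Lemma \ref{basic}(iv) and \eqref{split} give $d(Q_a)\le3(\theta+s)$. Thus every block $B$ has $d(B)\le D$.

\begin{property}\label{hold}
If $a<b$ are consecutive stops, $a<i<b$ and $Y\subseteq W\setminus Q$, then both $\Lambda(Y\cup Q_a)$ and $\Lambda(Y\cup Q_b)$ are at most $\Lambda(Y\cup Q_i)$.
\end{property}
\begin{proof}
Suppose $h(i)>\theta$. Replacing $Q_i$ by $Q_a$ or $Q_b$ raises $\lambda$ by at most $s$, by \eqref{split}, and lowers the second term of $\Lambda$ by $s$.

Suppose $h(i)\le\theta$. Among the indices in the phase of $i$ where $h$ is at most $h(i)$, the first and the last are stops. As $i$ is not a stop, it follows that $a$ and $b$ are in the phase of $i$. If $h(a)>h(i)$, then $a$ can be a stop only because all earlier values in the phase exceed $h(a)$. The first of the two stops just mentioned then lies strictly between $a$ and $i$, which is impossible. So $h(a)\le h(i)$, and symmetrically $h(b)\le h(i)$. The property follows, since $\lambda(Y\cup Q_j)-h(j)$ is constant on the phase.
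\qed
\end{proof}

\begin{lemma}\label{gather}
There is an ordering of $W$ in which every block $B$ is consecutive, and the initial segment $S$ that ends with $B$ satisfies $\lambda(S)\le(1+\varepsilon)(w-\cy(H[B]))+2D$.
\end{lemma}
\begin{proof}
Let $S_u$ denote the initial segment of the current ordering that ends at the vertex $u$. Initially, Lemma \ref{basic}(ii) gives $\lambda(S_u)\le w+D$ and $\sum_Qh_Q(S_u)\le w$. Since $s=\varepsilon\theta$, every part $Q$ and every $u\in Q$ satisfy
\begin{equation}\label{invariant}
\Lambda(S_u)+\varepsilon h_Q(S_u)\le(1+\varepsilon)w+D+s .
\end{equation}

We process the parts one at a time. To process $Q$, do the following for each of its blocks $B=Q_b\setminus Q_a$. Choose $j$ with $a<j\le b$ and $h(j)$ maximum, and move all the vertices of $B$, keeping their order, to the position of the $j$-th vertex of $Q$. Blocks that were made consecutive earlier remain so.

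For a vertex $u\notin Q$, the set $S_u\setminus Q$ does not change. The set $S_u\cap Q=Q_i$ is unchanged if $i$ is a stop. Otherwise, it is replaced by $Q_a$ or $Q_b$, where $a$ and $b$ are the stops next to $i$. By Property \ref{hold}, $\Lambda(S_u)$ does not increase. In particular, \eqref{invariant} remains true for all the unprocessed parts.

After $Q$ is processed, the initial segment ending with $B$ is $Y\cup Q_b$, where $Y$ is the set of vertices outside $Q$ that preceded the $j$-th vertex of $Q$. By \eqref{split} and \eqref{invariant},
\[
\Lambda(Y\cup Q_b)\le\Lambda(Y\cup Q_j)-h(j)+\theta+s\le(1+\varepsilon)(w-h(j))+2D .
\]
Processing the later parts does not increase this value. Finally, $\lambda\le\Lambda$, and $\cy(H[B])\le h(j)$ by Lemma \ref{basic}(ii) and the choice of $j$.
\qed
\end{proof}

\begin{definition}[Cells and loads]
The components of the blocks are the inner cells, and the components of $V(H)\setminus W$ are the outer cells. The graph $K$ is obtained from $H$ by contracting each cell to a vertex, and we identify $V(K)$ with the set of cells. In an ordering $v_1,\ldots,v_N$ of $V(K)$ with initial segments $A_i=\{v_1,\ldots,v_i\}$, the load of $v_i$ is $\max\{\lambda_K(A_{i-1}),\lambda_K(A_i)\}$.
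\end{definition}

The graph $K$ is $3$-edge-connected and has maximum degree at most $D$. On unions of cells, $d$ and $\lambda$ have the same values in $K$ as in $H$, by Lemma \ref{basic}(iii).

Order the blocks as in Lemma \ref{gather}, order the cells within each block arbitrarily, and put the outer cells last. A union of cells from one block has at most $D$ outgoing edges. Hence, by Lemma \ref{basic}(i) and (ii), every inner cell $v$ satisfies
\begin{equation}\label{load}
\load(v)\le(1+\varepsilon)(w-\cy(H[v]))+3D .
\end{equation}

\begin{property}\label{few}
In a family of disjoint subsets of $V(K)$, each with more than $q$ cells, at most $D+1$ members $S$ have $d(S)\le s$.
\end{property}
\begin{proof}
A part consists of at most $6s(\theta+1)D=q/(3s)$ cells. By Lemma \ref{parts}, such a member contains an outer cell or covers more than half of $W$. There are at most $D$ outer cells.
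\qed
\end{proof}

\section{Reordering the cells without increasing their loads}\label{reorder}
In this section, we choose a better ordering of the cells and prove the inequality on which Stage 2 depends. Here and in Stage 2, $d$, $c$ and $\lambda$ refer to $K$, and $V=V(K)$.

Consider the orderings of $V$ in which no cell has a larger load than it had at the end of Stage 1. Among these, fix an ordering $v_1,\ldots,v_N$ that minimizes $\sum_i\lambda(A_i)$. It still satisfies \eqref{load}. We write $\lambda_i=\lambda(A_i)$ and refer to the indices as \textit{times}. By Lemma \ref{basic}(iv), $\lambda_i>0$ for $0<i<N$. Reversal preserves the loads and the sum, so everything proved below also holds for the reversed ordering.

\begin{definition}[Low point]
A time $a\le t$ is a low point for $t$ if $a=0$, or if $\lambda_i>\lambda_a$ for all $i$ with $a<i\le t$. In particular, $t$ is a low point for itself.
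\end{definition}

The following is the uncrossing argument used to obtain linked decompositions \cite{Lagergren,KKKO}.

\begin{lemma}\label{linked}
If $a<t<N$ and $a$ is a low point for $t$, then $\lambda(S)>\lambda_a$ for every $S$ with $A_a\subsetneq S\subseteq A_t$.
\end{lemma}
\begin{proof}
Otherwise, the minimum of $\lambda$ over all the sets between $A_a$ and $A_t$ is attained by some $S\ne A_a$. Submodularity then gives $\lambda(A_i\cap S)\le\lambda_i$ and $\lambda(A_i\cup S)\le\lambda_i$, for $a\le i\le t$.

Move the cells of $S\setminus A_a$ in front of those of $A_t\setminus S$, keeping the order within each set. For $a<i\le t$, the two initial segments next to $v_i$ become $A_{i-1}\cap S$ and $A_i\cap S$ if $v_i\in S$, and $A_{i-1}\cup S$ and $A_i\cup S$ otherwise. So no load increases, and neither does the value of $\lambda$ on the segment ending at any given cell. For the last cell $v_i$ of $S$, that value falls from $\lambda_i$ to $\lambda(S)\le\lambda_a<\lambda_i$. This contradicts the choice of the ordering.
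\qed
\end{proof}

Consider the sets of at most $q$ cells that are components of $A_t$ for some $0<t<N$. Any two of them are either nested, or disjoint with no edge between them.

\begin{definition}[Left cluster]
The maximal sets of this kind are the left clusters. For a left cluster $U$, let $\tau(U)$ be the last time $t<N$ at which $U$ is a component of $A_t$.
\end{definition}

We note two consequences of the definition. First, $U$ has an edge to $v_{\tau(U)+1}$. Second, for $0<t<N$, a component of $A_t$ with at most $q$ cells lies in a left cluster $U$ with $\tau(U)\ge t$.

\begin{definition}[Left choice]
For every left cluster $U$, pick a low point $a_U\le\tau(U)$ for $t$, with $a_U=t$ whenever $\tau(U)\ge t$. The set $L=\bigcup_U(U\cap A_{a_U})$ is then a left choice at time $t$.
\end{definition}

The set $L$ will consist of the cells that may currently be postponed. Its pieces are taken from different initial segments, but the next lemma bounds all of them together in terms of the cut at time $t$.

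\begin{lemma}\label{choice}
If $0<t<N$ and $L$ is a left choice at time $t$, then $d(L)-c(L)\le\lambda_t+c(V\setminus A_t)$.
\end{lemma}
\begin{proof}
Let $f(S)=d(S)-c(S)$. This function is additive over disjoint sets with no edges between them, and $f(S)=\lambda(S)+c(V\setminus S)-1$.

Let $0=t_0<t_1<\cdots<t_k=t$ be the low points for $t$, and write $T_j=A_{t_j}$. For $1\le j\le k$, let $\mathcal U_j$ be the set of left clusters $U$ with $a_U\ge t_j$. Obtain $S_j$ from $T_j$ by removing the cells that lie in a cluster of $\mathcal U_j$ but not in $T_{j-1}$. A cluster $U\in\mathcal U_j$ has $\tau(U)\ge t_j$, so there is no edge between $U$ and $T_j\setminus U$. Therefore,
\[
f(T_j)-f(S_j)=\sum_{U\in\mathcal U_j}\bigl(f(U\cap T_j)-f(U\cap T_{j-1})\bigr).
\]
Summing over $j$, we get $f(L)=\sum_j(f(T_j)-f(S_j))$.

We claim that $f(S_j)\ge f(T_{j-1})$. Since $T_{j-1}\subseteq S_j\subseteq A_t$, Lemma \ref{linked} gives $\lambda(S_j)\ge\lambda(T_{j-1})$. Moreover, no component of $V\setminus T_{j-1}$ lies inside $A_t$. Indeed, adding such a component to $T_{j-1}$ would not increase $\lambda$, by Lemma \ref{basic}(i), contrary to Lemma \ref{linked}. So every component of $V\setminus T_{j-1}$ meets its subset $V\setminus S_j$, and $c(V\setminus S_j)\ge c(V\setminus T_{j-1})$. This proves the claim.

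It follows that $f(L)\le\sum_j(f(T_j)-f(T_{j-1}))=f(A_t)\le\lambda_t+c(V\setminus A_t)$.
\qed
\end{proof}

The \textit{right clusters} are the left clusters of the reversed ordering. A \textit{right choice} at time $t$ is a left choice for the reversed ordering at time $N-t$. It is a subset of $V\setminus A_t$.

\section{Stage 2: Displace the clusters at random}\label{stage2}
In this section, we define a random sequence of subsets of $V$ and bound their cuts. Mark every left cluster and every right cluster independently, with probability $3/11$. (A set that is both a left and a right cluster gets two independent trials.)

\begin{definition}[Configuration]
A configuration is a triple $(t,L,R)$, where $L$ is a left choice and $R$ is a right choice at time $t$. Its set $X$ is obtained from $A_t$ by removing the cells of $L$ that lie in marked left clusters, and adding the cells of $R$ that lie in marked right clusters.
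\end{definition}

At times $0$ and $N$, both choices are empty, and $X$ equals $\emptyset$ and $V$ respectively.

\subsection{The cut of a configuration}
\begin{lemma}\label{mean}
The set $X$ of a configuration $(t,L,R)$ satisfies $\mathbb E\,d(X)\le(\frac{20}{11}+9\varepsilon)\lambda_t+2D$.
\end{lemma}
\begin{proof}
We may assume that $0<t<N$. Write $A=A_t$ and $B=V\setminus A_t$. An edge inside $L$ has both ends in one left cluster, so it is never in $\delta(X)$. The same holds for the edges inside $R$. The edges that can be in $\delta(X)$ are therefore of four kinds.
\begin{center}
\begin{tabular}{llc}
Number & Kind & Probability of being in $\delta(X)$\\ \hline
$m_1$ & between $L$ and $A\setminus L$, or between $R$ and $B\setminus R$ & $3/11$\\
$m_2$ & between $L$ and $B\setminus R$, or between $R$ and $A\setminus L$ & $8/11$\\
$m_3$ & between $L$ and $R$ & $(3/11)^2+(8/11)^2=73/121$\\
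$m_4$ & between $A\setminus L$ and $B\setminus R$ & $1$
\end{tabular}
\end{center}
Among the components of $A$ and of $B$, let $e$ have at most $q$ cells and let $z$ have more. The former lie in $L\cup R$, and their outgoing edges are in $\delta(A)$. As $K$ is $3$-edge-connected,
\[
3e\le m_2+2m_3\qquad\text{and}\qquad 3(c(L)+c(R))\le d(L)+d(R)=m_1+m_2+2m_3 .
\]
By Lemma \ref{basic}(iii), $m_2+m_3+m_4-e\le\lambda_t+z$. Hence,
\begin{equation}\label{first}
\tfrac23m_2+\tfrac13m_3+m_4\le\lambda_t+z .
\end{equation}
Lemma \ref{choice}, applied to both $L$ and $R$, gives $d(L)+d(R)-c(L)-c(R)-e\le2\lambda_t+z$. Hence,
\begin{equation}\label{second}
\tfrac23m_1+\tfrac13m_2+\tfrac23m_3\le2\lambda_t+z .
\end{equation}
Adding $9/22$ times \eqref{second} to \eqref{first}, we obtain
\[
\tfrac3{11}m_1+\tfrac{53}{66}m_2+\tfrac{20}{33}m_3+m_4\le\tfrac{20}{11}\lambda_t+\tfrac{31}{22}z .
\]
Since $53/66>8/11$ and $20/33>73/121$, the left side is at least $\mathbb E\,d(X)$. Finally, by Property \ref{few} and Lemma \ref{basic}(iv), we have $z\le2d(A)/s+D+1\le6\varepsilon\lambda_t+D+1$.
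\qed
\end{proof}

The tail bound that we need is an instance of Janson's coloring method \cite{Janson}. Let $\chi=2qD$.

\begin{lemma}\label{tail}
For the set $X$ of a configuration and any $y>0$, the probability that $d(X)\ge(1+\varepsilon)\,\mathbb E\,d(X)+\chi y/\varepsilon$ is at most $\exp(-y)$.
\end{lemma}
\begin{proof}
Whether an edge is in $\delta(X)$ depends on at most two marks, and each mark affects at most $qD$ edges. So the edges can be greedily divided into $\chi$ classes such that the edges of a class depend on disjoint sets of marks. Let $Y_j$ count the edges of the $j$-th class in $\delta(X)$. It is a sum of independent indicators, and hence
\[
\mathbb E\exp(\varepsilon Y_j)\le\exp\bigl((\exp(\varepsilon)-1)\,\mathbb EY_j\bigr)\le\exp\bigl(\varepsilon(1+\varepsilon)\,\mathbb EY_j\bigr).
\]
By H\"older's inequality, $\mathbb E\exp(\varepsilon d(X)/\chi)\le\exp(\varepsilon(1+\varepsilon)\,\mathbb E\,d(X)/\chi)$. Markov's inequality completes the proof.
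\qed
\end{proof}

\subsection{A sequence of configurations}
Let $a_U(t)$ be the largest low point for $t$ that is at most $\tau(U)$, and let $L_t$ be the resulting left choice at time $t$. Define the right choice $R_t$ at time $t$ symmetrically.

\begin{property}\label{release}
For $1\le t\le N$, we have $L_t\setminus L_{t-1}\subseteq\{v_t\}$. If a cell $v$ of a left cluster $U$ is in $L_{t-1}\setminus L_t$, then $\tau(U)\le t-1$ and $\load(v)\ge\lambda_t$.
\end{property}
\begin{proof}
If $\tau(U)\ge t$, then $a_U(t-1)=t-1$ and $a_U(t)=t$. Suppose $\tau(U)\le t-1$. Every low point for $t$, other than $t$, is a low point for $t-1$. So $a_U(t)\le a_U(t-1)$. It only remains to bound the load.

Let $v=v_i$, so that $a_U(t)<i\le a_U(t-1)$. Let $j$ be the last time in $[i,t-1]$ at which $\lambda$ takes its minimum over this interval. Then $j$ is a low point for $t-1$. Also $j\le a_U(t-1)$, since $a_U(t-1)$ is a low point for $t-1$ in the same interval. Thus $a_U(t)<j\le\tau(U)$, and $j$ is not a low point for $t$. It follows that $\lambda_t\le\lambda_j\le\lambda_i\le\load(v)$.
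\qed
\end{proof}

We go from $(t-1,L_{t-1},R_{t-1})$ to $(t,L_t,R_t)$ by a series of \textit{moves}, which do not depend on the marks.
\begin{enumerate}
\item Start with $L=L_{t-1}$. For each left cluster $U$ with $\tau(U)<t-1$ in turn, replace $L\cap U$ by $L_t\cap U$. Since $a_U(t)$ is a low point for $t-1$, each of these moves produces a configuration at time $t-1$. The cells \textit{involved} in the move are those removed from $L$. Let $(t-1,L',R_{t-1})$ be the last configuration obtained.
\item The same procedure for the reversed ordering leads from $(t,L_t,R_t)$ to a configuration $(t,L_t,R')$. Go from $(t-1,L',R_{t-1})$ to $(t,L_t,R')$ in one move. The cells involved are $v_t$ and the cells of $L'\setminus L_t$ and $R'\setminus R_{t-1}$.
\item Go from $(t,L_t,R')$ to $(t,L_t,R_t)$ by undoing the moves of that reversed procedure, with the same cells involved.
\end{enumerate}
Doing this for $t=1,\ldots,N$ gives a sequence of configurations whose sets lead from $\emptyset$ to $V$.

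\begin{lemma}\label{moves}
A move changes the set $X$ only at cells involved in it, and it involves at most $2qD+1$ cells. Every cell is involved in at most three moves. If a cell $v$ is involved in a move that starts from a configuration at time $t'$, then $\lambda_{t'}\le\load(v)+D$.
\end{lemma}
\begin{proof}
The first assertion follows from the definitions and Property \ref{release}. A move in the first or third group involves cells of one cluster only. The set $L'\setminus L_t$ lies in left clusters $U$ with $\tau(U)=t-1$. Each of these has an edge to $v_t$, so there are at most $D$ of them. The same reasoning applies to $R'\setminus R_{t-1}$.

By Property \ref{release}, a cell can enter the left choice only at its own time, so it leaves the left choice at most once. Symmetrically, it enters the right choice at most once. Together with the move at its own time, this gives at most three moves.

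Finally, a cell involved in a move between times $t-1$ and $t$ has load at least $\min\{\lambda_{t-1},\lambda_t\}$, by Property \ref{release} and its mirror image. By Lemma \ref{basic}(i), $|\lambda_t-\lambda_{t-1}|\le D$.
\qed
\end{proof}

\section{Stage 3: Construction of the layout of $W$}\label{stage3}
In this section, we fix the marks and complete the proof of Lemma \ref{main}. For a cell $v$, let $|v|$ be the number of vertices of $H$ in it. The constants hidden in $O(1)$ are absolute and do not depend on $C$.

Consider an inner cell $v$ and a move involving it. Let $X$ be the set of the configuration from which this move starts. Apply Lemma \ref{tail} with $y=\ln(4|W|/|v|)$, and bound the expectation using Lemmas \ref{mean} and \ref{moves}. With probability at least $1-|v|/(4|W|)$,
\[
d(X)\le(1+\varepsilon)\bigl(\tfrac{20}{11}+9\varepsilon\bigr)\load(v)+\frac{\chi}{\varepsilon}\ln\frac{4|W|}{|v|}+O(1).
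\]
The inner cells partition $W$, and each is involved in at most three moves. So the failure probabilities add up to at most $3/4$, and we can fix marks for which all these inequalities hold.

We have $(1+\varepsilon)^2(\frac{20}{11}+9\varepsilon)<1.82$, $\cy(H[v])\le w$ and $\log(|W|/|v|)\ge1$. Using \eqref{load}, we conclude that there is an absolute constant $C_1$ such that
\begin{equation}\label{start}
d(X)\le1.82\,(w-\cy(H[v]))+C_1\log\frac{|W|}{|v|}
\end{equation}
for every inner cell $v$ and every move involving it.

Now view the sets $X$ as subsets of $V(H)$. Carry out each move by adding or removing one cell at a time. Add or remove an inner cell $v$ one vertex at a time, in such a way that the portion of $v$ present is always an initial segment of an ordering attaining $\cw(H[v])$. By Lemma \ref{moves}, every set $X'$ that occurs while $v$ is being changed satisfies
\[
d(X')\le d(X)+(2qD+1)D+\cw(H[v]),
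\]
where $X$ is the set at the start of the move. Since $d(v)\le D$ and $|v|<|W|$, the induction hypothesis gives $\cw(H[v])\le1.82\,\cy(H[v])+C\log|v|$. Take $C=C_1+(2qD+1)D$. Then \eqref{start} and $\log(|W|/|v|)\ge1$ yield
\[
d(X')\le1.82\,w+C\log\frac{|W|}{|v|}+C\log|v|=1.82\,w+C\log|W| .
\]
Intersect all these sets with $W$, so that changes of outer cells have no effect. We obtain a sequence from $\emptyset$ to $W$ that changes by one vertex at a time, and whose cuts in $H[W]$ obey the same bound. Lemma \ref{monotone} now proves Lemma \ref{main}.\qed

\section{From cubic graphs to dual graphs}\label{reduction}
In this section, we deduce the two theorems. The first step replaces each vertex by a path that follows the given layout. Markov and Shi \cite{MS} used a similar expansion for tree decompositions.

\begin{lemma}\label{expand}
Every simple $3$-connected graph $J$ with $m$ edges is a minor of a $3$-edge-connected cubic graph $H$ with at most $2m$ vertices and $\cy(H)\le\pw(M(J))+3$.
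\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_m$ be an ordering of $E=E(J)$ that attains $\pw(M(J))$. Form $H_0$ by replacing each vertex $u$ with a path on $\deg(u)$ vertices, and attaching the $i$-th edge at $u$ to the $i$-th vertex of this path. Order $V(H_0)$ by listing the two ends of $e_1$, then those of $e_2$, and so on.

Let $F=\{e_1,\ldots,e_j\}$, and let $S$ be the set of ends of these edges in $H_0$. Contracting the path edges turns $H_0$, $H_0[S]$ and $H_0-S$ into the subgraphs of $J$ formed by $E$, $F$ and $E\setminus F$, without changing $\gamma$. Hence $\lambda_{H_0}(S)=r(F)+r(E\setminus F)-r(E)$. Every other initial segment differs from such a set by one vertex, so $\cy(H_0)\le\pw(M(J))+3$.

Obtain the cubic graph $H$ by suppressing the vertices of degree two in $H_0$. Each vertex of $J$ is still represented by a non-empty path, so $J$ is a minor of $H$. We have $\gamma(H)=\gamma(H_0)$, and every cycle of $H_0$ inside a set $S$ gives a cycle of $H$ inside $S\cap V(H)$. Therefore, $\cy(H)\le\cy(H_0)$.

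Suppose that a non-empty proper subset $S$ of $V(H)$ has $d(S)\le2$. Let $T$ be the set of vertices of $J$ whose paths meet both $S$ and its complement, and let $F'=E\cap\delta(S)$. Then $|T|+|F'|\le2$, so $J-T-F'$ is connected. All the paths of the vertices outside $T$ are thus on one side, say outside $S$. Hence $S$ lies in at most two paths, which are joined by at most one edge. So $H[S]$ is a forest, and $d(S)\ge|S|+2\ge3$, a contradiction.
\qed
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:matroid}.}
Take $H$ from Lemma \ref{expand}. Lemma \ref{main} with $W=V(H)$ gives
\[
\pw(J)\le\pw(H)\le\cw(H)\le1.82\,(\pw(M(J))+3)+C\log(2m).
\]
The theorem follows on enlarging $C$.\qed

\medskip
The last ingredient is a comparison of connectivity functions, of the kind used in \cite{KLPSZ}.

\begin{lemma}\label{genus}
If $G$ is a polyhedral embedding in a surface of Euler genus $g$, then $\pw(M(G^*))\le\pw(G)+g$.
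\end{lemma}
\begin{proof}
Take an optimal path decomposition of $G$, and order $E=E(G)$ by the first bag containing each edge. Let $F$ be a non-empty proper initial segment. All the vertices incident with both $F$ and $E\setminus F$ lie in one bag. The connectivity of $F$ in $M(G)$ equals the number of these vertices, plus one, minus the numbers of components formed by $F$ and by $E\setminus F$. It is therefore at most $\pw(G)$.

Identify the edges of $G$ and $G^*$. The rank of an edge set in $M(G^*)$ is the dimension of the projection of the cut space of $G^*$ onto that set. Its rank in the dual matroid $M(G)^*$ is the dimension of the projection of the cycle space of $G$. The cut space of $G^*$ is spanned by the face boundaries of $G$. By Euler's formula, it is a subspace of codimension $g$ in the cycle space of $G$. So no set has a larger rank in $M(G^*)$ than in $M(G)^*$, and the rank of $E$ is smaller by exactly $g$. Hence, the connectivity of $F$ in $M(G^*)$ exceeds its connectivity in $M(G)^*$, which is the same as in $M(G)$, by at most $g$.
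\qed
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:dual}.}
The dual of a polyhedral embedding is polyhedral, and in particular it is simple and $3$-connected \cite{MoharThomassen}. The graph $G^*$ has fewer than $n^2$ edges. Apply Theorem \ref{thm:matroid} to $G^*$, and then Lemma \ref{genus}.\qed

\section{Conclusion}
We have shown that duality multiplies the pathwidth of a polyhedral embedding by at most $1.82$, up to an additive term $O(g+\log n)$. Consequently, a $3$-connected plane graph with $\pw(G^*)>2\pw(G)$ must have a number of vertices exponential in its pathwidth. Our technique is to start from a layout of the cycle matroid and displace a random selection of its small components to places where the connectivity is equally low. The constant in the additive term is very large, and we do not claim that $1.82$ is the best coefficient. The proof of Lemma \ref{mean} relies on every component having at least three outgoing edges. The question of Coudert, Huc and Sereni \cite{CHS} remains open in general, both for graphs with $2$-cuts and for graphs of logarithmic pathwidth.

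\appendix
\section{Proof of Lemma \ref{monotone}}
Among the sequences of length $\ell$ that satisfy the hypotheses, choose one that minimizes $\sum_i d(X_i)$ and, subject to this, $\sum_i|X_i|$. Suppose that $X_{i-1}\not\subseteq X_i$ for some $i$. Then $1<i<\ell$.

If $d(X_{i-1}\cap X_i)\le d(X_{i-1})$, replace $X_{i-1}$ by $X_{i-1}\cap X_i$. Otherwise, the submodularity of $d$ gives $d(X_{i-1}\cup X_i)<d(X_i)$, and we replace $X_i$ by $X_{i-1}\cup X_i$. In both cases the hypotheses are preserved, and the choice of the sequence is contradicted.

So the sets are nested. They are the initial segments of an ordering of $V(J)$, possibly with repetitions, and hence $\cw(J)\le k$.\qed

\begin{thebibliography}{99}
\bibitem{AHP} O. Amini, F. Huc, S. P\'erennes, On the path-width of planar graphs, SIAM J. Discrete Math. 23 (2009) 1311--1316.
\bibitem{BS} D. Bienstock, P. Seymour, Monotonicity in graph searching, J. Algorithms 12 (1991) 239--245.
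\bibitem{BF} H. L. Bodlaender, F. V. Fomin, Approximation of pathwidth of outerplanar graphs, J. Algorithms 43 (2002) 190--200.
\bibitem{BK} H. L. Bodlaender, T. Kloks, Efficient and constructive algorithms for the pathwidth and treewidth of graphs, J. Algorithms 21 (1996) 358--402.
\bibitem{CHS} D. Coudert, F. Huc, J.-S. Sereni, Pathwidth of outerplanar graphs, J. Graph Theory 55 (2007) 27--41.
\bibitem{CLPPS} M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh, Minimum bisection is fixed-parameter tractable, SIAM J. Comput. 48 (2019) 417--450.
\bibitem{FT} F. V. Fomin, D. M. Thilikos, On self duality of pathwidth in polyhedral graph embeddings, J. Graph Theory 55 (2007) 42--54.
\bibitem{HM} I. V. Hicks, N. B. McMurray, The branchwidth of graphs and their cycle matroids, J. Combin. Theory Ser. B 97 (2007) 681--692.
\bibitem{Janson} S. Janson, Large deviations for sums of partly dependent random variables, Random Structures Algorithms 24 (2004) 234--248.
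\bibitem{KKKO} M. M. Kant\'e, E. J. Kim, O. Kwon, S. Oum, Obstructions for matroids of path-width at most $k$ and graphs of linear rank-width at most $k$, J. Combin. Theory Ser. B 160 (2023) 15--35.
\bibitem{Kashyap} N. Kashyap, Matroid pathwidth and code trellis complexity, SIAM J. Discrete Math. 22 (2008) 256--272.
\bibitem{KLPSZ} G. Kontogeorgiou, A. Leivaditis, K. I. Psaromiligkos, G. Stamoulis, D. Zoros, Branchwidth is $(1,g)$-self-dual, arXiv:2305.18069.
\bibitem{Lagergren} J. Lagergren, Upper bounds on the size of obstructions and intertwines, J. Combin. Theory Ser. B 73 (1998) 7--40.
\bibitem{MS} I. L. Markov, Y. Shi, Constant-degree graph expansions that preserve treewidth, Algorithmica 59 (2011) 461--470.
\bibitem{Mazoit} F. Mazoit, Tree-width of hypergraphs and surface duality, J. Combin. Theory Ser. B 102 (2012) 671--687.
\bibitem{MT} F. Mazoit, S. Thomass\'e, Branchwidth of graphic matroids, in: Surveys in Combinatorics 2007, Cambridge University Press, 2007, pp. 275--286.
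\bibitem{MoharThomassen} B. Mohar, C. Thomassen, Graphs on Surfaces, Johns Hopkins University Press, 2001.
\bibitem{Yokoi} H. Yokoi, Structural similarity between polyhedral embeddings and their duals and its application to self-duality of pathwidth, arXiv:2602.19095.
\end{thebibliography}
\end{document}
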